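\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\exn}{\mathbb{E}\,}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A short proof of the ruin time formula for a Sparre Andersen process with
exponential claim sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the Borovkov--Dickson series for the density of the
ruin time in a delayed renewal risk model with exponential claims. Conditioning on the
first claim turns each term of the series into the next one, and the only integral to be
evaluated is that of the derivative of a polynomial. Gamma and mixed exponential
inter-claim times serve as examples.
\end{abstract}

\section{Introduction}

Consider an insurer who starts with capital $u\ge0$, collects premiums at rate $c>0$ and
pays a claim $X_j$ at time $T_0+\cdots+T_{j-1}$, $j\ge1$. If $N(t)$ counts the claims in
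$[0,t]$, the insurer's surplus and ruin time are
\[
U(t)=u+ct-\sum_{j\le N(t)}X_j,\qquad \tau=\inf\{t>0:\,U(t)<0\}.
\]
In the (delayed) Sparre Andersen model, all the $T_j$ and $X_j$ are positive and
independent, the claims have a common distribution, and so do $T_1,T_2,\dots$ The model
is called {\em ordinary\/} if $T_0$ is also distributed as $T_1$. This note concerns the
distribution of $\tau$ for exponential claims.

Dickson et al.~\cite{DiHuZh05} found the density of $\tau$ for Erlang inter-claim times,
and Borovkov and Dickson~\cite{BoDi08} found it for arbitrary inter-claim densities. The
proof in~\cite{BoDi08} exchanges time and space to get a first passage problem for a
L\'evy process, solves that problem by quoting Kendall's identity (see~\cite{BoBu01}),
transforms back and averages over $T_0$. Landriault et al.~\cite{LaShWi11} obtained the
joint distribution of $\tau$ and the number of claims until ruin by inverting a transform
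with Lagrange's expansion theorem. Goffard and Lef\`evre~\cite{GoLe18} treated a wider
class of claim sequences, combining duality with the order statistic property and
Abel--Gontcharov polynomials.

We show that none of these tools is needed. After its first claim a delayed model becomes
an ordinary one, and the formula of~\cite{BoDi08} covers both. Read term by term, the
formula can therefore serve as its own induction hypothesis. The resulting proof stays
with the original surplus process and uses no auxiliary result.

The ingredients are classical. Induction on the first jump, combined with the symmetry of
i.i.d.\ summands, is the method of van der Hofstad and Keane~\cite{HoKe08} for the
hitting time theorem, and we recall it from Prabhu's treatment~\cite{Pr60} of the $M/G/1$
busy period, which is dual to the present problem. The ballot theorem has a related
inductive proof; see \cite[\S\,3.2]{MaSk11}. The polynomials $x(x+y)^{n-1}$ that appear
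below are Abel's, a special case of those used in~\cite{GoLe18}. Our contribution is only
the direct application of such an induction to the ruin formula, where it constitutes the
entire proof.

\section{The main result}

Let the claims have density $\lambda e^{-\lambda x}$, $x>0$, where $\lambda>0$. Let $T_0$
have density $f_0$, let $T_1,T_2,\dots$ have density $f$, and put $f_1(t)=tf_0(t)$. We
write $(g*h)(t)=\int_0^t g(t-v)h(v)\,dv$ and denote convolution powers by $f^{*n}$, with
the convention $f^{*0}*g=g$. No moment or net profit condition is imposed.

\begin{theorem}[Borovkov and Dickson]
The possibly defective distribution of $\tau$ has the following density on $(0,\infty)$:
\begin{multline}
p_\tau(t)=e^{-\lambda(u+ct)}\biggl\{f_0(t)\\
+\sum_{n=1}^\infty\frac{\lambda^n(u+ct)^{n-1}}{n!}
\bigl[u(f^{*n}*f_0)(t)+c(f^{*n}*f_1)(t)\bigr]\biggr\}.
\label{Main}
\end{multline}
\end{theorem}

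\noindent{\em Proof.} Ruin can occur only at a claim. Let $\nu$ be the index of that
claim, with $\nu=\infty$ if there is no ruin. We prove by induction on $n\ge0$ that, for
all $u\ge0$ and all $f_0$, the measure $\pr(\tau\in dt,\,\nu=n+1)$ has density
\begin{equation}
e^{-\lambda(u+ct)}\,\frac{\lambda^n(u+ct)^{n-1}}{n!}
\bigl[u(f^{*n}*f_0)(t)+c(f^{*n}*f_1)(t)\bigr].
\label{Term}
\end{equation}
Summing over $n$ then gives~\eqref{Main}.

\medskip

(i)~For $n=0$, expression \eqref{Term} equals
$e^{-\lambda(u+ct)}f_0(t)=\pr(X_1>u+ct)f_0(t)$, as required.

\medskip

(ii)~Let $n\ge1$ and assume the assertion for $n-1$. In the ordinary model, where
$f_1(s)=sf(s)$, we have
\[
(f^{*(n-1)}*f_1)(s)=\frac sn\,f^{*n}(s)\qquad\text{for almost all } s>0.
\]
Indeed, with $S=T_1+\cdots+T_n$, the integrals of the two sides over a bounded Borel set
$B$ are $\exn(T_1;\,S\in B)$ and $\exn(S/n;\,S\in B)$, which agree by symmetry. By the
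induction hypothesis, in the ordinary model with initial surplus $x\ge0$ the measure
$\pr(\tau\in ds,\,\nu=n)$ therefore has density
\begin{align}
q_n(x,s)&=\frac{\lambda^{n-1}}{n!}\,e^{-\lambda(x+cs)}f^{*n}(s)\,(nx+cs)(x+cs)^{n-2}
\notag\\
&=\frac{\lambda^{n-1}}{n!}\,e^{-\lambda(x+cs)}f^{*n}(s)\,
\frac{\partial}{\partial x}\bigl[x(x+cs)^{n-1}\bigr].
\label{Ord}
\end{align}

\medskip

(iii)~Now take any $u$ and $f_0$. Given $T_0=v$, the surplus left after the first claim
has density $\lambda e^{-\lambda(u+cv-x)}$ at $x<u+cv$. We have $\nu=n+1$ exactly when
this surplus is non-negative and the ordinary model that starts from it, driven by
$T_1,T_2,\dots$ and $X_2,X_3,\dots$, is ruined at its own $n$th claim. These variables
are independent of $(T_0,X_1)$. Hence, by Tonelli's theorem and~\eqref{Ord}, the measure
$\pr(\tau\in dt,\,\nu=n+1)$ has density
\begin{align*}
\int_0^t f_0(v)&\int_0^{u+cv}\lambda e^{-\lambda(u+cv-x)}\,q_n(x,t-v)\,dx\,dv\\
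&=e^{-\lambda(u+ct)}\,\frac{\lambda^n}{n!}\int_0^t f_0(v)f^{*n}(t-v)
\Bigl[x\bigl(x+c(t-v)\bigr)^{n-1}\Bigr]_{x=0}^{x=u+cv}\,dv\\
&=e^{-\lambda(u+ct)}\,\frac{\lambda^n(u+ct)^{n-1}}{n!}
\int_0^t(u+cv)f_0(v)f^{*n}(t-v)\,dv,
\end{align*}
which is~\eqref{Term}.\hfill$\Box$

\medskip

The proof also identifies the $n$th term of \eqref{Main} as the contribution of ruin at
claim $n+1$. It thus gives the joint distribution of $(\tau,\nu)$, studied
in~\cite{LaShWi11}, at no extra cost.

\section{Examples}

In both examples the model is ordinary. Summing \eqref{Ord} over $n$, we can then write
\eqref{Main} as
\begin{equation}
p_\tau(t)=e^{-\lambda(u+ct)}\sum_{n=1}^\infty
\frac{\lambda^{n-1}}{n!}\,(nu+ct)(u+ct)^{n-2}f^{*n}(t).
\label{OrdSum}
\end{equation}

\subsection{Gamma inter-claim times}

If $f$ is the gamma density with shape $a>0$ and rate $\beta>0$, then \eqref{OrdSum}
holds with $f^{*n}(t)=\beta^{an}t^{an-1}e^{-\beta t}/\Gamma(an)$. For $u=0$, integrating
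the $n$th term over $t>0$ yields
\[
\pr(\nu=n)=\frac{\Gamma(an+n-1)}{n!\,\Gamma(an)}\,\theta^{an}(1-\theta)^{n-1},
\qquad \theta=\frac{\beta}{\beta+\lambda c}.
\]
When $a=1$, the coefficients are the Catalan numbers. Their generating function gives
$\pr(\tau<\infty)=\min\{1,\beta/(\lambda c)\}$, the familiar value for Poisson arrivals
and zero initial surplus.

\subsection{Mixed exponential inter-claim times}

Let $f(t)=w\alpha e^{-\alpha t}+(1-w)\beta e^{-\beta t}$ with $0<w<1$ and
$\beta>\alpha>0$. Conditioning on the number $r$ of summands that have rate $\alpha$
gives
\[
f^{*n}(t)=\frac{t^{n-1}e^{-\beta t}}{(n-1)!}\sum_{r=0}^n\binom nr
(w\alpha)^r\bigl((1-w)\beta\bigr)^{n-r}\,{}_1F_1\bigl(r;n;(\beta-\alpha)t\bigr),
\]
where ${}_1F_1$ is the confluent hypergeometric function. Formula \eqref{OrdSum} requires
nothing else; in particular, $f^{*n}*f_1$ need not be computed separately.

\end{document}
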